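\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\He}{{\mathbb H}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Separating sets and topological conformal dimension]{Separating sets and topological\\ conformal dimension in metric spaces}
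\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the conformal dimension of a separating set can be in two classes of doubling metric spaces. As a consequence we prove DiMarco's conjecture that the topological conformal dimension takes every value in $[2,\infty]$. Each finite value is attained by a compact Ahlfors regular space supporting a $(1,1)$-Poincar\'e inequality. We also compute this dimension for the first Heisenberg group and for all products of snowflaked lines, and we find Carnot groups for which it is not an integer.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space, and denote its topological and Hausdorff dimensions by $\dim_t X$ and $\dim_H X$. The conformal dimension, which goes back to Pansu \cite{Pan}, is
\[
\dim_C X:=\inf\{\dim_H f(X)\colon f\textrm{ is a quasisymmetric map on }X\}.
\]
Its range is known. Tyson \cite{Tys} showed that all values in $[1,\infty]$ occur, and Kovalev \cite{Kov} showed that no value in $(0,1)$ does. We refer to Mackay--Tyson \cite{MT} for the theory and for its applications to hyperbolic geometry.

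A space can also be measured by the size of the sets that are needed to separate it. This is how $\dim_t X$ is defined, and Balka--Buczolich--Elekes \cite{BBE} used the same principle to define the topological Hausdorff dimension $\dim_{tH}X$. Its quasisymmetrically invariant counterpart is the \emph{topological conformal dimension}
\begin{equation}\label{eq:tC}
\begin{split}
\dim_{tC}X:=\inf\{c\colon\ &X\textrm{ has a basis }\mathcal U\textrm{ such that}\\
&\dim_C\partial U\le c-1\textrm{ for all }U\in\mathcal U\},
\end{split}
\end{equation}
introduced by DiMarco \cite{DiM}. One obtains $\dim_{tH}X$ by writing $\dim_H$ in place of $\dim_C$ in \eqref{eq:tC}. We have $\dim_tX\le\dim_{tC}X\le\dim_CX$, and $\dim_{tC}X\le \dim_{tH}f(X)$ for every quasisymmetric $f$.

DiMarco observed that, by Kovalev's theorem, the values of $\dim_{tC}$ lie in $\{-1,0,1\}\cup[2,\infty]$. He also proved the following \cite[Section 4]{DiM}.

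\begin{theorem}\label{thm:previous}
If $Z$ is a compact Ahlfors $s$-regular space, then
\[
2+\frac s2\le\dim_{tC}(Z\times[0,1]^2)\le 2+s.
\]
\end{theorem}

It follows that non-integer values occur, although the theorem does not identify any. DiMarco conjectured that every number in $[2,\infty]$ is a value \cite[Section 4]{DiM}, and he named the Heisenberg group as a space for which $\dim_{tC}$ is unknown \cite[Section 5]{DiM}. As far as we know, both problems have remained open.

The difficulty is that the obvious separating sets need not be the best ones. For example, suppose that $X$ is complete and Ahlfors $Q$-regular and supports a $(1,1)$-Poincar\'e inequality. By the relative isoperimetric inequality, see e.g. \cite{KL}, we have $\dim_H\partial U\ge Q-1$ whenever the open set $U$ is neither empty nor dense. We will see that $\dim_C\partial U$ can nevertheless be smaller than $Q-1$. In this paper we construct such sets and prove matching lower bounds. Our first theorem settles the conjecture, since the value $\infty$ is attained by any space of infinite topological dimension.

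\begin{theorem}\label{thm:range}
For every $2\le c<\infty$ there is a compact, geodesic, Ahlfors regular space $X$ that supports a $(1,1)$-Poincar\'e inequality and satisfies $\dim_{tC}X=c$.
\end{theorem}

We deduce this from the next result. It involves the Lipschitz light maps of Cheeger--Kleiner \cite{CK}, and diffuse families of $k$-dimensional disks that we call $(k,w)$-families. The definitions are given in Section \ref{sec:definitions}.

\begin{theorem}\label{thm:light}
Let $k\ge2$, and let $X$ be a doubling metric space that admits a Lipschitz light map into $\R^k$. Then
\[
\dim_{tC}X\le 1+\frac{k-1}{k}\dim_HX.
\]
Equality holds if, in addition, $X$ is complete and Ahlfors regular and carries a $(k,k)$-family.
\end{theorem}

Nonabelian Carnot groups have no Lipschitz light maps into Euclidean spaces, by a theorem of David \cite{Dav}. For them, and for homogeneous groups in general, we prove the following.

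\begin{theorem}\label{thm:group}
Let $G$ be a homogeneous group of dimension $n\ge2$, with weights $1\le a_1\le\dots\le a_n$, and let $Q:=a_1+\dots+a_n$. Then
\[
1+Q\max_{\h}\frac{\dim\h-1}{Q_\h}\le\dim_{tC}G\le 1+Q\max_{2\le k\le n}\frac{k-1}{a_1+\dots+a_k},
\]
where $\h$ runs over the graded subalgebras of dimension at least $2$, and $Q_\h$ is the sum of the weights of $\h$.
\end{theorem}

The two bounds coincide for every abelian $G$. They also coincide for the first Heisenberg group $\He^1$, and give $\dim_{tC}\He^1=3$.

\begin{remark}
The lower bounds come from an averaging argument of Pansu, see \cite[Proposition 4.1.3]{MT}, which DiMarco applied to families of surfaces. We extend it to higher dimensional disks. The main contribution lies in the upper bounds. There we place small, mutually separated barriers in the space at a sequence of scales, so that a path which avoids them has to be long. Since the barriers are separated, the boundary of an open set can be pushed off all of them. On such a boundary a power $d^\alpha$ with $\alpha>1$ is comparable to a metric, and passing to this metric divides the Hausdorff dimension by $\alpha$.
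\end{remark}

\begin{remark}
Spaces on which such a power is comparable to a metric are called snowflakes; they were characterized by Tyson--Wu \cite{TW}. The closest earlier use of them is by Huang and Bian \cite{HB}, who showed that vertical cylinders in $\He^1$ over planar snowflakes are snowflakes, and used this to answer a question of Heinonen and Semmes on Poincar\'e inequalities. A vertical cylinder does not enclose a bounded set, so their construction does not give a basis as required in \eqref{eq:tC}.
\end{remark}

Section \ref{sec:definitions} contains the definitions. In Section \ref{sec:consequences} we work out several special cases of the main theorems. The lower bounds of Theorems \ref{thm:light} and \ref{thm:group} are established in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. In Section \ref{sec:example} we apply Theorem \ref{thm:light} to products of Laakso spaces and obtain Theorem \ref{thm:range}.

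\section{Notation and definitions}\label{sec:definitions}

Open and closed balls in a metric space $(X,d)$ are denoted by $B(x,r)$ and $\overline B(x,r)$. We call $X$ \emph{doubling} if every ball can be covered by a bounded number of balls of half the radius. We call it \emph{Ahlfors $Q$-regular} if it has a Borel measure $\mu$ with
\[
C_A^{-1}r^Q\le\mu(B(x,r))\le C_Ar^Q\quad\textrm{for all }x\in X,\ 0<r<2\diam X.
\]
In that case $X$ is doubling and $\dim_HX=Q$. If $X$ is also complete, then its closed bounded subsets are compact.

An embedding $f\colon X\to Y$ is \emph{quasisymmetric} if there is a homeomorphism $\eta\colon[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:qs}
d(x,y)\le t\,d(x,z)\quad\textrm{implies}\quad d_Y(f(x),f(y))\le\eta(t)\,d_Y(f(x),f(z))
\end{equation}
for all $x,y,z\in X$ and $t>0$.

A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ from $x$ to $y$. The space $(X,d,\mu)$ supports a \emph{$(1,1)$-Poincar\'e inequality} if there are $C_P,\lambda\ge1$ such that
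\[
\int_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le C_Pr\int_{B(x,\lambda r)}g\,d\mu
\]
for all balls, all locally integrable $u$, and all upper gradients $g$ of $u$. Here $u_{B(x,r)}$ is the mean value of $u$ in the ball.

An \emph{$r$-chain with $M$ steps} is a sequence $z_0,\dots,z_M$ with $d(z_{i-1},z_i)\le r$ for all $i$. Two points of a set $E$ are in the same \emph{$r$-component} of $E$ if some $r$-chain in $E$ joins them. We say that $E$ is \emph{$(r,D)$-bounded} if all its $r$-components have diameter at most $D$.

\begin{definition}[\cite{CK}]\label{def:light}
A Lipschitz map $f\colon X\to\R^k$ is \emph{Lipschitz light} if there is $C_f\ge1$ such that $f^{-1}(W)$ is $(r,C_fr)$-bounded whenever $r>0$ and $\diam W\le r$.
\end{definition}

Let $\D^k$ be the closed unit ball of $\R^k$.

\begin{definition}\label{def:family}
Let $X$ be Ahlfors $Q$-regular, $k\ge2$, and $0<w\le Q$. A \emph{$(k,w)$-family} in $X$ consists of a compact metric space $\Om$, a Borel probability measure $\nu$ on $\Om$, and a continuous map $\psi\colon\Om\times\D^k\to X$, such that each $\psi_\omega:=\psi(\omega,\cdot)$ is injective and
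\begin{equation}\label{eq:diffuse}
\nu(\{\omega\in\Om\colon\psi_\omega(\D^k)\cap B(x,r)\ne\emptyset\})\le Cr^{Q-w}
\end{equation}
for some constant $C$ and all $x\in X$ and $r>0$.
\end{definition}

Since $\nu(\Om)=1$, it is enough to check \eqref{eq:diffuse} for small $r$.

Next we recall some facts about homogeneous groups; see \cite[Chapter 1]{FS}. A \emph{homogeneous group} is a simply connected nilpotent Lie group $G$, together with a basis $X_1,\dots,X_n$ of its Lie algebra and weights $1\le a_1\le\dots\le a_n$, such that the linear maps given by $\delta_tX_j=t^{a_j}X_j$, $t>0$, are automorphisms. We regard the $X_j$ as left-invariant vector fields. We identify $G$ with $\R^n$ by writing $x=\exp(\sum_j\xi_j(x)X_j)$, so that $\delta_t$ acts also on $G$. The identity element is denoted by $e$.

By \cite{HS}, there is a left-invariant metric $d$ on $G$ that induces the usual topology and satisfies $d(\delta_tx,\delta_ty)=t\,d(x,y)$. Any two such metrics are bi-Lipschitz equivalent, and their closed balls are compact. Lebesgue measure $\mu$ is invariant under left and right translations, and it makes $(G,d)$ Ahlfors $Q$-regular with $Q=\sum_ja_j$.

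A subalgebra $\h$ is \emph{graded} if $\delta_t\h=\h$ for all $t$. The determinant of $\delta_t$ on $\h$ is then $t^{Q_\h}$, where $Q_\h$ is the sum of the weights of $\h$. If the vectors of weight $1$ generate the Lie algebra, then $G$ is a \emph{Carnot group}. Its weights are integers, and the number of weights equal to $1$ is its \emph{rank}.

We will use the fact that $G$ is doubling also with respect to any left-invariant Riemannian distance. Indeed, the volume of a Riemannian ball of radius $r$ is comparable to $r^n$ for $r\le1$, and to a fixed power of $r$ for $r\ge1$ by Guivarc'h's theorem \cite{Gui}.

We make the following conventions.\\

\emph{All ambient spaces are nonempty, every dimension of the empty set is $-1$, and products carry the maximum metric. A homogeneous group is equipped with a metric $d$ as above unless another metric is named.}

\section{Special cases and consequences}\label{sec:consequences}

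Before proving the main theorems, we apply them to some familiar spaces.

A space $Z$ is \emph{uniformly disconnected} if it is $(r,Cr)$-bounded for some $C$ and all $r>0$. For such spaces the lower bound in Theorem \ref{thm:previous} is the exact value.

\begin{corollary}\label{cor:Cantor}
Let $Z$ be compact, Ahlfors $s$-regular, and uniformly disconnected, and let $k\ge2$. Then
\[
\dim_{tC}(Z\times[0,1]^k)=k+\frac{k-1}{k}\,s.
\]
\end{corollary}
\begin{proof}
The product is Ahlfors $(k+s)$-regular. An $r$-chain in it projects to an $r$-chain in $Z$, and so the projection to $\R^k$ is Lipschitz light. Take $\Om=Z$ with its normalized measure, and let $\psi_\omega$ map $\D^k$ by a fixed similarity into $\{\omega\}\times[0,1]^k$. This is a $(k,k)$-family, and Theorem \ref{thm:light} applies.
\end{proof}

In an abelian group, $X_1,\dots,X_k$ span a graded subalgebra for every $k$. Thus Theorem \ref{thm:group} gives a formula for all products of snowflaked lines.

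\begin{corollary}\label{cor:rug}
Let $n\ge2$ and $1\le a_1\le\dots\le a_n$, and equip $\R^n$ with the metric $d(x,y)=\max_j|x_j-y_j|^{1/a_j}$. Then
\[
\dim_{tC}(\R^n,d)=1+\max_{2\le k\le n}\ (k-1)\,\frac{a_1+\dots+a_n}{a_1+\dots+a_k}.
\]
\end{corollary}

For $n=2$ this space is Rickman's rug and the value is $2$, in agreement with the estimate for products of arcs in \cite[Section 3]{DiM}. For the weights $(1,1,a)$ with $a\ge2$ the value is $2+a/2$. Hence every number in $[3,\infty)$ is attained by a space homeomorphic to $\R^3$.

Now we turn to Carnot groups.

\begin{corollary}\label{cor:Carnot}
A Carnot group $G$ of rank $m\ge2$ satisfies
\[
\dim_{tC}G\le 1+\frac{m-1}{m}\,Q.
\]
In particular, $\dim_{tC}G<Q$ if $G$ is not abelian. Moreover, $\dim_{tC}\He^1=3$.
\end{corollary}
\begin{proof}
We have $a_1+\dots+a_k=k$ for $k\le m$, and $a_1+\dots+a_k\ge2k-m$ for $k>m$. Since
\[
(m-1)(2k-m)-m(k-1)=(m-2)(k-m),
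\]
the second maximum in Theorem \ref{thm:group} is attained at $k=m$. If $G$ is not abelian, then $Q>m$, and the bound is less than $Q$. The group $\He^1$ has weights $(1,1,2)$, so the upper bound is $3$. The lower bound is also $3$, as we see by letting $\h$ be the whole Lie algebra.
\end{proof}

\begin{corollary}\label{cor:noninteger}
For every $l\ge1$ we have
\[
l+4-\frac3{l+1}\le\dim_{tC}(\He^1\times\R^l)\le l+4-\frac2{l+2}.
\]
In particular, this dimension is not an integer when $l\ge3$.
\end{corollary}
\begin{proof}
This Carnot group has rank $l+2$ and $Q=l+4$, so the upper bound is given by Corollary \ref{cor:Carnot}. For the lower bound, let $\h$ be spanned by $\R^l$ and one vector of weight $1$ from $\He^1$. Then $\dim\h=Q_\h=l+1$.
\end{proof}

\begin{remark}
We do not determine $\dim_{tC}$ for every Carnot group. For the Heisenberg group $\He^n$, Theorem \ref{thm:group} gives $2n+1\le\dim_{tC}\He^n\le2n+2-1/n$, and these bounds differ when $n\ge2$.
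\end{remark}

\section{Lower bounds}\label{sec:lower}

Both lower bounds follow from one estimate for $(k,w)$-families.

\subsection{Lower bound of Theorem \ref{thm:light}}

This is the case $w=k$ of the next theorem.

\begin{theorem}\label{thm:lower}
If $X$ is complete and Ahlfors $Q$-regular and carries a $(k,w)$-family, then
\[
\dim_{tC}X\ge1+\frac{(k-1)Q}{w}.
\]
\end{theorem}
\begin{proof}
Let $p:=(k-1)Q/w$. Fix $\omega_0$ in the support of $\nu$, and let $x_0:=\psi_{\omega_0}(0)$. Every basis of $X$ contains a bounded set $U\ni x_0$ whose closure is disjoint from $\psi_{\omega_0}(\partial\D^k)$. Its boundary $S:=\partial U$ is compact. Let $f$ be a quasisymmetric map on $S$. It suffices to show that $\mathcal H^p(f(S))>0$.

Choose $0<\tau<1/4$ with $\psi_{\omega_0}(\overline B(0,4\tau))\subset U$. By Tietze's theorem, $\psi_{\omega_0}^{-1}$ extends to a continuous map $P\colon X\to\R^k$. By compactness, $\omega_0$ has an open neighborhood $\Om_0$ such that for all $\omega\in\Om_0$,
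\[
\psi_\omega(\overline B(0,4\tau))\subset U,\qquad \psi_\omega(\partial\D^k)\cap\overline U=\emptyset,\qquad \sup_{y\in\D^k}|P(\psi_\omega(y))-y|\le\tau.
\]
Note that $\nu(\Om_0)>0$. Since $f(S)$ is compact, there is a Lipschitz map $F\colon f(S)\to\R^k$ with $|F\circ f-P|\le\tau$ on $S$.

Fix $\omega\in\Om_0$. The set $V:=\psi_\omega^{-1}(U)$ is open in $\R^k$, it contains $\overline B(0,4\tau)$, and $\psi_\omega(\partial V)\subset S$. The map $\Phi:=F\circ f\circ\psi_\omega$ satisfies
\[
|\Phi(y)-y|\le2\tau\quad\textrm{and}\quad|\Phi(y)|\ge2\tau\qquad\textrm{for }y\in\partial V.
\]
Extend $\Phi$ continuously to $\overline V$. The linear homotopy to the identity shows that the Brouwer degree of $\Phi$ at $0$ is $1$. The degree is $0$ at points far from the origin, and so $\Phi(\partial V)$ meets every ray starting at $0$. In other words, $\Phi/|\Phi|$ maps $\partial V$ onto the unit sphere. The radial projection is Lipschitz on $\{|y|\ge2\tau\}$, and the sphere has positive $(k-1)$-dimensional Hausdorff content. Hence there is $c_0>0$, independent of $\omega\in\Om_0$, such that for every countable cover of $S$ by sets $S_i\subset S$,
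\begin{equation}\label{eq:slice}
\sum_{i\colon S_i\cap\psi_\omega(\D^k)\ne\emptyset}(\diam f(S_i))^{k-1}\ge c_0.
\end{equation}

Suppose that $\mathcal H^p(f(S))=0$. Given $\eps>0$, cover $S$ by nonempty sets $A_i\subset S$, $i\ge1$, with $\sum_i(\diam f(A_i))^p<\eps$, and pick $x_i\in A_i$. We choose radii $r_i>0$ as follows, writing
\[
b_i:=\diam f(S\cap B(x_i,3r_i)).
\]
If $\diam A_i>0$, let $r_i:=2\diam A_i$. Some point of $A_i$ is at distance at least $r_i/6$ from $x_i$, and so $b_i\le2\eta(18)\diam f(A_i)$ by \eqref{eq:qs}. If $A_i=\{x_i\}$, take $r_i<\eps$ so small that $b_i^p\le2^{-i}\eps$. In total,
\begin{equation}\label{eq:small sum}
\sum_ib_i^p\le C\eps,
\end{equation}
where $C$, here and below, does not depend on $\eps$. Since $f^{-1}$ is uniformly continuous, we have $r_i\le\min\{1,\diam X\}$ for all $i$ when $\eps$ is small.

Finitely many of the balls $B(x_i,r_i)$ cover $S$. From these we select pairwise disjoint balls, indexed by $i\in I$, such that the balls $B(x_i,3r_i)$, $i\in I$, cover $S$. Ahlfors regularity gives $\sum_{i\in I}r_i^Q\le C$. Now apply \eqref{eq:slice} to the sets $S\cap B(x_i,3r_i)$ and integrate over $\Om_0$. We get
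\begin{align*}
c_0\nu(\Om_0)&\le C\sum_{i\in I}b_i^{k-1}r_i^{Q-w}\quad\textrm{by }\eqref{eq:diffuse}\\
&\le C\Big(\sum_{i\in I}b_i^p\Big)^{w/Q}\Big(\sum_{i\in I}r_i^Q\Big)^{1-w/Q}\quad\textrm{by H\"older's inequality}\\
&\le C\eps^{w/Q}\quad\textrm{by }\eqref{eq:small sum}.
\end{align*}
This is impossible for small $\eps$.
\end{proof}

\subsection{Lower bound of Theorem \ref{thm:group}}

By Theorem \ref{thm:lower}, we only need the following lemma.

\begin{lemma}
Let $G$ be a homogeneous group and $\h$ a graded subalgebra of dimension $k\ge2$. Then $G$ carries a $(k,Q_\h)$-family.
\end{lemma}
\begin{proof}
Identify $\h$ with $\R^k$. Let $H:=\exp\h$, with Haar measure $\mu_H$. Then $\mu_H(H\cap B(e,r))=c_Hr^{Q_\h}$ for some $c_H>0$. Let $\Om:=\overline B(e,1)$, let $\nu$ be the normalized restriction of $\mu$ to $\Om$, and define $\psi(g,y):=g\exp y$.

Fix a ball $B(x,r)$ with $r\le1$, and let $\Om'$ be the set of those $g\in\Om$ for which $g\exp y\in B(x,r)$ for some $y\in\D^k$. For such $g$ and $y$ we have $gh\in B(x,2r)$ whenever $h\in(\exp y)(H\cap B(e,r))$. All these $h$ lie in a fixed compact set $K\subset H$. By Fubini's theorem and the right invariance of $\mu$,
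\[
c_Hr^{Q_\h}\mu(\Om')\le\int_K\mu(\{g\colon gh\in B(x,2r)\})\,d\mu_H(h)=\mu_H(K)\,\mu(B(x,2r))\le Cr^Q.
\]
This is \eqref{eq:diffuse} with $w=Q_\h$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We first reduce the upper bounds to a problem at a single scale. Then we solve that problem in each of the two settings.

\subsection{Barriers and snowflake boundaries}

\begin{definition}\label{def:barrier}
Let $\beta>1$. We say that $X$ \emph{admits $\beta$-barriers} if there are $A,N_0\ge1$ such that for all $N\ge N_0$ and $r>0$ there is a set $E\subset X$ with the following properties.
\begin{itemize}
\item[(B1)] $E$ is $(4r,ANr)$-bounded.
\item[(B2)] If $z_0,\dots,z_M$ is an $r$-chain with $M\le N^\beta$, and the balls $\overline B(z_i,r)$ do not meet $E$, then $d(z_0,z_M)\le ANr$.
\end{itemize}
\end{definition}

In the next proof we enlarge a ball by absorbing small separated sets, one scale after another. This device is familiar from the theory of Nagata dimension; compare \cite{LS}.

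\begin{theorem}\label{thm:barrier}
If $X$ admits $\beta$-barriers, then
\[
\dim_{tC}X\le1+\frac{\dim_HX}{\beta}.
\]
\end{theorem}
\begin{proof}
Fix $1<\alpha<\beta$. Take $N\ge N_0$ so large that $\Lambda:=10AN$ and $M:=\lfloor N^\beta/2\rfloor$ satisfy $M\ge\Lambda^\alpha$. Fix $x\in X$ and $r_0>0$. Let $r_j:=\Lambda^{-j}r_0$, and for $j\ge1$ let $E_j$ be the set given by Definition \ref{def:barrier} with $r=r_j$.

For each $4r_j$-component $T$ of $E_j$, let $T^*:=\{y\in X\colon\dist(y,T)<2r_j\}$. For fixed $j$ these sets are open and pairwise disjoint, and (B1) gives
\[
\diam T^*\le(AN+4)r_j\le r_{j-1}/2.
\]
Let $U_0:=B(x,r_0)$. For $j\ge1$, let $U_j$ be the union of $U_{j-1}$ and all the sets $T^*$ coming from $E_j$ that meet $U_{j-1}$. Then $U:=\bigcup_jU_j$ is open, and
\begin{equation}\label{eq:growth}
\dist(y,U_j)\le\sum_{l\ge j}\frac{r_l}2<r_j\quad\textrm{for all }y\in\overline U,\ j\ge0.
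\end{equation}
In particular $x\in U\subset\overline U\subset B(x,2r_0)$. Thus the sets $U$ form a basis as $x$ and $r_0$ vary.

Let $S:=\partial U$. We claim that
\begin{equation}\label{eq:avoid}
\overline B(y,r_j)\cap E_j=\emptyset\quad\textrm{for all }y\in S,\ j\ge1.
\end{equation}
Suppose that $\overline B(y,r_j)$ meets a $4r_j$-component $T$ of $E_j$. Then $B(y,r_j)\subset T^*$, and so $T^*$ meets $U_j$ by \eqref{eq:growth}. Since the sets $T^*$ are disjoint, $T^*$ is one of those added to $U_{j-1}$. But then $y\in U$, which is impossible for a boundary point of an open set. This proves \eqref{eq:avoid}. Combining it with (B2), we find that for every $j\ge0$,
\begin{equation}\label{eq:one step}
\textrm{an $r_{j+1}$-chain in $S$ with at most $2M$ steps has diameter at most $r_j$.}
\end{equation}

Next we show that every finite sequence $z_0,\dots,z_m$ in $S$ satisfies
\begin{equation}\label{eq:snowflake}
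d(z_0,z_m)^\alpha\le2\Lambda^{2\alpha}\sum_{i=1}^md(z_{i-1},z_i)^\alpha.
\end{equation}
Let $n_j$ be the number of steps of the sequence that are longer than $r_j$. Let $c_j\le m$ be the least number of steps at which the sequence has to be cut so that each resulting block of consecutive points has diameter at most $r_j$.

Take an optimal set of cuts for $r_{j+1}$. It includes all steps longer than $r_{j+1}$. Keep these cuts and also every $M$th cut, and discard the others. A new block consists of at most $M$ old blocks, linked by steps of length at most $r_{j+1}$. Any two of its points are therefore joined by an $r_{j+1}$-chain in $S$ with fewer than $2M$ steps, and its diameter is at most $r_j$ by \eqref{eq:one step}. Thus $c_j\le c_{j+1}/M+n_{j+1}$. As $M\ge\Lambda^\alpha$, this gives
\[
r_j^\alpha c_j\le r_{j+1}^\alpha c_{j+1}+\Lambda^\alpha r_{j+1}^\alpha n_{j+1}.
\]
Since $r_l^\alpha c_l\to0$ as $l\to\infty$, iteration yields
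\begin{equation}\label{eq:cuts}
r_j^\alpha c_j\le\Lambda^\alpha\sum_{l\ge1}r_l^\alpha n_l
=\Lambda^\alpha\sum_{i=1}^m\ \sum_{l\ge1\colon r_l<d(z_{i-1},z_i)}r_l^\alpha
\le2\Lambda^\alpha\sum_{i=1}^md(z_{i-1},z_i)^\alpha.
\end{equation}
We can assume that $z_0\ne z_m$. Let $j\ge0$ be the least index with $r_j<d(z_0,z_m)$. Then $c_j\ge1$ and $d(z_0,z_m)\le\Lambda r_j$, where for $j=0$ we use $\diam S\le4r_0$. Now \eqref{eq:snowflake} follows from \eqref{eq:cuts}.

For $y,z\in S$, let $d'(y,z)$ be the infimum of the sums $\sum_id(z_{i-1},z_i)^\alpha$ over all finite sequences in $S$ from $y$ to $z$. By \eqref{eq:snowflake}, $d'$ is a metric comparable to $d^\alpha$. Hence the identity map $(S,d)\to(S,d')$ is quasisymmetric, and
\[
\dim_CS\le\dim_H(S,d')\le\frac{\dim_HX}\alpha.
\]
We conclude by letting $\alpha\to\beta$.
\end{proof}

Our barriers will be pieces of level sets of Lipschitz functions. To keep the pieces apart, we use a colored net as in Assouad \cite{Ass}.

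\begin{lemma}\label{lem:one function}
Let $(Y,\rho)$ be a doubling metric space. There is $m\in\N$, depending only on the doubling constant, such that for every $1$-Lipschitz $f\colon Y\to\R$ and all $1\le s\le R$ there is an $(s,4R)$-bounded set $E\subset Y$ with the following property. If $z_0,\dots,z_M$ is a $1$-chain in $Y\setminus E$ of diameter at most $R$, then
\[
|f(z_0)-f(z_M)|\le3ms.
\]
\end{lemma}
\begin{proof}
Let $Z\subset Y$ be a maximal set of points at mutual distances at least $R$. By the doubling property, there is $m$ such that each $z\in Z$ has fewer than $m$ other points of $Z$ within distance $5R$. So we can assign colors $\kappa(z)\in\{1,\dots,m\}$ in such a way that distinct points of the same color are more than $5R$ apart. Let $E$ be the union of the sets
\[
E_{z,l}:=\{y\in B(z,2R)\colon|f(y)-3ls|\le1/2\},\qquad z\in Z,\quad l\in\kappa(z)+m\Z.
\]
Consider $y\in E_{z,l}$ and $y'\in E_{z',l'}$ with $(z,l)\ne(z',l')$. If $l\ne l'$, then $\rho(y,y')\ge3s-1>s$. If $l=l'$, then $z$ and $z'$ have the same color, and $\rho(y,y')>R\ge s$. Thus each $s$-component of $E$ lies in a single $E_{z,l}$, and has diameter at most $4R$.

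A $1$-chain of diameter at most $R$ is contained in $B(z,2R)$ for some $z\in Z$. Suppose that $|f(z_0)-f(z_M)|>3ms$. Then some number $3ls$ with $l\in\kappa(z)+m\Z$ lies between $f(z_0)$ and $f(z_M)$. Since $f$ changes by at most $1$ in each step, the chain meets $E_{z,l}$.
\end{proof}

From now on $m$ denotes the constant of Lemma \ref{lem:one function}. It does not change when the metric is multiplied by a constant. Barriers of different sizes can be combined by means of the following form of the union lemma for asymptotic dimension; compare \cite{BD}.

\begin{lemma}\label{lem:union}
Let $\rho'\le\rho$ be metrics on a set $Y$. Suppose that $E$ is $(s,D)$-bounded for $\rho'$, that $E'$ is $(s',D')$-bounded for $\rho$, and that $D'+2s'\le s$. Then every $s'$-chain for $\rho$ in $E\cup E'$ has $\rho'$-diameter at most $D+2s$.
\end{lemma}
\begin{proof}
Any run of consecutive points of the chain that lie outside $E$ has $\rho$-diameter at most $D'$. This settles the case where the chain misses $E$. Otherwise, the points of the chain that lie in $E$ form an $s$-chain for $\rho$, hence also for $\rho'$, and so they have $\rho'$-diameter at most $D$. Every other point of the chain is within distance $D'+s'\le s$ of one of them.
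\end{proof}

\begin{lemma}\label{lem:several}
Let $(Y,\rho)$ be doubling, let $f_2,\dots,f_k\colon Y\to\R$ be $1$-Lipschitz, and let $s,L_2,\dots,L_k\ge1$. Define
\[
R_i:=8^{k-i}sL_i\cdots L_k,\qquad i=2,\dots,k.
\]
Then there is an $(s,6R_2)$-bounded set $E'\subset Y$ such that, for each $i$, every $1$-chain $z_0,\dots,z_M$ in $Y\setminus E'$ of diameter at most $R_i$ satisfies
\begin{equation}\label{eq:blocked}
|f_i(z_0)-f_i(z_M)|\le3mR_i/L_i.
\end{equation}
\end{lemma}
\begin{proof}
Let $s_i:=R_i/L_i$, so that $s_k=s$ and $s_{i-1}=8R_i$. Apply Lemma \ref{lem:one function} to $f_i,s_i,R_i$ to get sets $E_i$, and let $E':=E_2\cup\dots\cup E_k$. Then \eqref{eq:blocked} holds.

The set $E_k$ is $(s,6R_k)$-bounded. Suppose that $i\ge3$ and that $E_i\cup\dots\cup E_k$ is $(s,6R_i)$-bounded. We have $6R_i+2s\le s_{i-1}$ and $4R_{i-1}+2s_{i-1}\le6R_{i-1}$. Thus Lemma \ref{lem:union}, with $\rho'=\rho$, shows that $E_{i-1}\cup\dots\cup E_k$ is $(s,6R_{i-1})$-bounded. The result follows by induction.
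\end{proof}

\subsection{Upper bound of Theorem \ref{thm:light}}

This bound follows from Theorem \ref{thm:barrier} and the next result. The exponent is $k/(k-1)$ because Lemma \ref{lem:several} is needed for only $k-1$ of the coordinates. The remaining coordinate is handled at the top scale, at the cost of a constant.

\begin{theorem}\label{thm:light barrier}
Let $k\ge2$. If $X$ is doubling and $f=(f_1,\dots,f_k)\colon X\to\R^k$ is Lipschitz light, then $X$ admits $\beta$-barriers with $\beta=k/(k-1)$.
\end{theorem}
\begin{proof}
We can assume that $f$ is $1$-Lipschitz. Dividing both $d$ and $f$ by $r$ changes neither $C_f$ nor the doubling constant, so we can also assume that $r=1$.

Let $N\ge1$. Apply Lemma \ref{lem:several} to $f_2,\dots,f_k$ with $s=4$ and $L_i=N^{1/(k-1)}$, obtaining a set $E'$. Here $R_2=4\cdot8^{k-2}N$. Then apply Lemma \ref{lem:one function} to $f_1$ with the parameters
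\[
s_1:=8R_2\quad\textrm{and}\quad R_1:=(3kmC_f+1)s_1,
\]
obtaining a set $E_1$. By Lemma \ref{lem:union}, the set $E:=E_1\cup E'$ is $(4,6R_1)$-bounded. This gives (B1) with $A:=6R_1/N$, which is independent of $N$.

Consider a $1$-chain in $X\setminus E$ with at most $N^\beta$ steps. For $2\le i\le k$, we can divide any part of it into at most $2N^\beta/R_i+1$ pieces, each with at most $R_i$ steps. By \eqref{eq:blocked}, the oscillation of $f_i$ on the chain is at most
\[
\frac{3m(2N^\beta+R_i)}{N^{1/(k-1)}}\le3m(2N+R_2)\le3ms_1.
\]
Suppose that the diameter of the chain exceeds $R_1$. Then some initial part $\Gamma$ of it satisfies $R_1-1<\diam\Gamma\le R_1$. Since $\Gamma$ misses $E_1$, the oscillation of $f_1$ on $\Gamma$ is also at most $3ms_1$. Hence $\diam f(\Gamma)\le3kms_1$. Moreover, $\Gamma$ is a $3kms_1$-chain, and so Definition \ref{def:light} gives
\[
\diam\Gamma\le3kmC_fs_1\le R_1-1,
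\]
a contradiction. Thus the chain has diameter at most $R_1\le AN$, which proves (B2).
\end{proof}

\subsection{Upper bound of Theorem \ref{thm:group}}

Let
\[
\beta_G:=\min_{2\le k\le n}\frac{a_1+\dots+a_k}{k-1},
\]
and note that $a_2<\beta_G\le a_1+a_2$. We have to show that $\dim_{tC}G\le1+Q/\beta_G$. This follows from Theorem \ref{thm:barrier} and the next result.

\begin{theorem}\label{thm:group barrier}
A homogeneous group $G$ of dimension $n\ge2$ admits $\beta$-barriers for every $\beta<\beta_G$ sufficiently close to $\beta_G$.
\end{theorem}
\begin{proof}
Take $a_2<\beta<\beta'<\beta_G$ such that no weight lies in $[\beta,\beta_G)$. Let $k\ge2$ be the number of weights that are less than $\beta$. By the definition of $\beta_G$,
\begin{equation}\label{eq:sigma}
\sigma:=\sum_{i=2}^k(\beta'-a_i)<a_1.
\end{equation}
A nonzero bracket $[X_j,X_l]$ has weight at least $a_1+a_2>\beta$, and so it has no component along $X_1,\dots,X_k$. By the Baker--Campbell--Hausdorff formula, the coordinates $\xi_1,\dots,\xi_k$ are therefore homomorphisms $G\to\R$. In particular, for $i\le k$ we have $X_i\xi_i=1$, and $X_j\xi_i=0$ when $j\ne i$.

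Using the dilations, we can assume that $r=1/N$. Let $\rho_N$ be the left-invariant Riemannian distance for which the vectors $N^{-a_j}X_j$ are orthonormal. Then $\delta_N$ is an isometry from $(G,\rho_N)$ onto $(G,\rho_1)$, so these spaces have the same doubling constant. We also have $\rho_N\ge N^{a_1}\rho_1$, and $N^{a_i}\xi_i$ is $1$-Lipschitz for $\rho_N$ when $i\le k$.

There is $s\ge1$ such that the curve $t\mapsto\delta_tz$, $0\le t\le1$, has $\rho_1$-length at most $s$ whenever $d(e,z)\le4$. By dilating and translating, we see that
\begin{equation}\label{eq:join}
\begin{split}
&\textrm{if $d(x,y)\le4/N$, then $x$ and $y$ are joined within $\overline B(x,d(x,y))$}\\
&\textrm{by a curve of $\rho_N$-length at most $s$.}
\end{split}
\end{equation}
Below, $C$ denotes constants that depend only on $G$, $\beta$, and $\beta'$.\\

\textbf{Step 1: the barrier, and property (B1).}\\
Apply Lemma \ref{lem:several} in $(G,\rho_N)$ with this $s$, with $f_i=N^{a_i}\xi_i$, and with $L_i=N^{\beta'-a_i}$. We obtain a set $E'$ and radii $R_i\le CN^\sigma$. Any two points of a curve are joined by a $1$-chain on the curve. Thus \eqref{eq:blocked} shows, for $2\le i\le k$, that on a curve in $G\setminus E'$ of $\rho_N$-length at most $R_i$, the oscillation of $\xi_i$ is at most
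\begin{equation}\label{eq:theta}
\theta_i:=3mR_iN^{-\beta'}\le CN^{\sigma-\beta'}.
\end{equation}

Let $T:=12m$. Apply Lemma \ref{lem:one function} in $(G,T\rho_1)$ to the function $T\xi_1$, with the parameters $1$ and $T$. We obtain a set $E_1$ that is $(1/T,4)$-bounded for $\rho_1$. On any curve in $G\setminus E_1$ of $\rho_1$-diameter at most $1$, the oscillation of $\xi_1$ is at most $1/4$.

Let $E:=E_1\cup E'$. By \eqref{eq:sigma}, we have $6R_2+2s\le N^{a_1}/T$ for large $N$. Lemma \ref{lem:union}, with $\rho=\rho_N$ and $\rho'=N^{a_1}\rho_1$, shows that every $s$-chain for $\rho_N$ in $E$ has $\rho_1$-diameter at most $4+2/T\le6$. By \eqref{eq:join}, this applies to every $(4/N)$-chain for $d$ in $E$. Hence (B1) holds with
\[
A:=1+\max\{d(e,z)\colon\rho_1(e,z)\le6\}.
\]

\textbf{Step 2: property (B2).}\\
Let $z_0,\dots,z_M$ be a chain as in (B2). By \eqref{eq:join}, there is a curve in $G\setminus E$ from $z_0$ to $z_M$ of $\rho_N$-length at most $sN^\beta$. It suffices to show that $\rho_1(z_0,z_M)<1/2$ when $N$ is large, since then $d(z_0,z_M)\le A$.

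Suppose otherwise. Stop the curve when it first reaches $\rho_1$-distance $1/2$ from $z_0$, and multiply it on the left by $z_0^{-1}$. The translation preserves lengths, as well as the oscillations of $\xi_1,\dots,\xi_k$. Denote the resulting curve, parametrized by $\rho_N$-arc length, by $\gamma\colon[0,\ell]\to G$, and let $z:=\gamma(\ell)$. Then $\gamma(0)=e$, and by the choice of $E_1$,
\begin{equation}\label{eq:endpoint}
\ell\le sN^\beta,\qquad\rho_1(e,z)=1/2,\qquad|\xi_1(z)|\le1/4.
\end{equation}
Almost everywhere we have $\gamma'=\sum_ju_jX_j(\gamma)$ with $|u_j|\le N^{-a_j}$.

Define a smooth map $\varphi\colon G\to G=\R^n$ by
\[
\varphi(x):=x\exp(-\xi_1(x)X_1).
\]
Since $\xi_1$ is a homomorphism, $\varphi(x\exp(tX_1))=\varphi(x)$ for all $t$, that is, $X_1\varphi=0$. Therefore
\begin{equation}\label{eq:phi sum}
\varphi(z)-\varphi(e)=\sum_{j=2}^n\int_0^\ell v_ju_j\,dt,\qquad\textrm{where }v_j:=(X_j\varphi)\circ\gamma.
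\end{equation}
The curve stays in a fixed compact set, and so $|v_j|\le C$ and $|v_j'|\le CN^{-a_1}$. For $j>k$ we have $a_j>\beta'$, and thus
\[
\left|\int_0^\ell v_ju_j\,dt\right|\le CN^{\beta-a_j}\le CN^{\beta-\beta'}.
\]

Now let $2\le i\le k$, so that $u_i=(\xi_i\circ\gamma)'$. Divide $[0,\ell]$ into at most $\ell/R_i+1$ intervals of length at most $R_i$. Let $g$ be the piecewise affine function that agrees with $\xi_i\circ\gamma$ at their endpoints. By \eqref{eq:theta}, we have $|\xi_i\circ\gamma-g|\le\theta_i$ and $\int_0^\ell|g'|\,dt\le\theta_i(\ell/R_i+1)$. Since $\xi_i\circ\gamma-g$ vanishes at $0$ and $\ell$, integration by parts gives
\begin{align*}
\left|\int_0^\ell v_iu_i\,dt\right|
&\le\left|\int_0^\ell v_ig'\,dt\right|+\left|\int_0^\ell v_i'\,(\xi_i\circ\gamma-g)\,dt\right|\\
&\le C\theta_i(\ell/R_i+1)+C\theta_i\ell N^{-a_1}\\
&\le C\big(N^{\beta-\beta'}+N^{\sigma-\beta'}+N^{\beta-\beta'}N^{\sigma-a_1}\big)\quad\textrm{by }\eqref{eq:theta},\ \eqref{eq:endpoint}\\
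&\le CN^{\beta-\beta'}\quad\textrm{by }\eqref{eq:sigma}.
\end{align*}
Returning to \eqref{eq:phi sum}, we get $|\varphi(z)-\varphi(e)|\le CN^{\beta-\beta'}$. Since $\varphi(e)=e$, it follows that $\rho_1(e,\varphi(z))<1/4$ once $N$ exceeds a bound that does not depend on the chain. But $z=\varphi(z)\exp(\xi_1(z)X_1)$, and so
\[
\rho_1(e,z)\le\rho_1(e,\varphi(z))+|\xi_1(z)|<1/2.
\]
This contradicts \eqref{eq:endpoint}.
\end{proof}

\section{Example}\label{sec:example}

Corollary \ref{cor:Cantor} with $k=2$ already produces every value in $(2,\infty)$: for any $s>0$ we can take $Z=\{0,1\}^\N$, where sequences that first differ in the $j$th digit are at distance $2^{-j/s}$. These spaces are disconnected. To obtain the spaces in Theorem \ref{thm:range}, we use the construction of Laakso \cite{Laa}. The Lipschitz lightness of the height function on spaces of this type was observed by Cheeger--Kleiner \cite{CK}; we include the short verification.

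\begin{example}\label{ex:Laakso}
Let $1<q<2$. Following \cite{Laa}, choose a bounded sequence of integers $m_j\ge2$ such that $\ell_j:=(m_1\cdots m_j)^{-1}$ is comparable to $2^{-j/(q-1)}$. Let $\ell_0:=1$, $K:=\{0,1\}^\N$, and
\[
W_j:=[0,1]\cap(\ell_j\Z\setminus\ell_{j-1}\Z),\qquad j\ge1.
\]
The space $F$ is obtained from $[0,1]\times K$ by identifying $(t,v)$ with $(t,v')$ when $t\in W_j$ and the sequences $v,v'$ differ only in the $j$th digit. We write $[t,v]$ for the class of $(t,v)$.

Laakso equipped the compact space $F$ with a geodesic metric for which the height $h([t,v]):=t$ is $1$-Lipschitz and each curve $t\mapsto[t,v]$ is isometric. He proved that $F$, with the measure $\mathcal H^q$, is Ahlfors $q$-regular and supports a $(1,1)$-Poincar\'e inequality. We need two more properties of $F$.

Let $0<r<1/4$, and choose $j\ge0$ with $\ell_{j+1}\le4r<\ell_j$. Let $W\subset\R$ be a nonempty set with $\diam W\le r$, and let $J$ be a closed interval of length $3r$ that contains the closed $r$-neighborhood of $W$. Then $J$ contains at most one point of $\ell_j\Z$, and so it meets at most one of the sets $W_1,\dots,W_j$. The $i$th digit is a well-defined, locally constant function on $F\setminus h^{-1}(W_i)$. Consequently,
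\begin{equation}\label{eq:digits}
\begin{split}
&\textrm{the first $j$ digits are constant along curves in $h^{-1}(J)$,}\\
&\textrm{except for the digit $i\le j$ with $W_i\cap J\ne\emptyset$, if there is one.}
\end{split}
\end{equation}

First we show that $h$ is Lipschitz light. Let $[t,v]$ and $[t',v']$ lie in the same $r$-component of $h^{-1}(W)$. Joining consecutive points of an $r$-chain by geodesics, we get a curve in $h^{-1}(J)$ between them, so \eqref{eq:digits} applies. Starting from $[t,v]$, we can correct the exceptional digit, if necessary, and arrive at height $t'$ along a curve of length at most $6r$. Each digit $l>j$ can then be corrected by a detour of length at most $2\ell_l$, because $\dist(t',W_l)\le\ell_l$. Hence
\[
d([t,v],[t',v'])\le6r+2\sum_{l>j}\ell_l\le6r+2\ell_j\le Cr.
\]
For $r\ge1/4$ the same bound holds because $F$ is bounded.

Secondly, let $\nu_0$ be the uniform product measure on $K$. A ball $B(x,r)$ is path connected, and it lies in $h^{-1}(J)$ if we take $W=\{h(x)\}$. By \eqref{eq:digits},
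\begin{equation}\label{eq:Laakso diffuse}
\nu_0(\{v\in K\colon[t,v]\in B(x,r)\textrm{ for some }t\})\le2^{1-j}\le Cr^{q-1}.
\end{equation}

Now let $k\ge2$ and $X:=F^k$, with the product measure. This space is compact, geodesic, and Ahlfors $kq$-regular. Its balls are products of balls, and an upper gradient on $X$ restricts to an upper gradient on each copy of $F$ obtained by fixing $k-1$ coordinates. Applying the Poincar\'e inequality of $F$ in one variable at a time and using Fubini's theorem, we see that $X$ supports a $(1,1)$-Poincar\'e inequality.

An $r$-chain in $X$ projects to an $r$-chain in each factor, and so $h\times\dots\times h\colon X\to\R^k$ is Lipschitz light. Let $\Om:=K^k$, with $\nu$ the product of $k$ copies of $\nu_0$, and define
\[
\psi((v_1,\dots,v_k),y):=\big([(1+y_1)/2,v_1],\dots,[(1+y_k)/2,v_k]\big),\qquad y\in\D^k.
\]
By \eqref{eq:Laakso diffuse}, the estimate \eqref{eq:diffuse} holds with the exponent $kq-k$, so this is a $(k,k)$-family. Theorem \ref{thm:light} gives
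\[
\dim_{tC}X=1+(k-1)q.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:range}]
If $c$ is an integer, take $X=[0,1]^c$, for which $\dim_tX=\dim_CX=c$. Otherwise let $k:=\lfloor c\rfloor\ge2$ and $q:=(c-1)/(k-1)$. Then $1<q<k/(k-1)\le2$, and the space $X$ of Example \ref{ex:Laakso} has $\dim_{tC}X=c$.
\end{proof}

\end{document}
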